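\documentclass[notitlepage,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\oI}{\overline{\mathcal{I}}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\mfI}{\mathfrak{I}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bl}{\bar\lambda}
\newcommand{\TV}{\mathrm{TV}}
\allowdisplaybreaks

\begin{document}

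\title[Uniform-in-time law of large numbers for epidemic models]{A sharp uniform-in-time law of large numbers for epidemic models with infection-age dependent infectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic SIR model in which every individual carries a random infectivity function $\lambda$ of its infection age. Pang and Pardoux proved a functional law of large numbers (FLLN) for it on compact time intervals, when $\lambda$ is bounded and piecewise continuous and a positive fraction of the population is initially infected. We determine exactly when the FLLN holds uniformly over all times and ages, for an arbitrary number $n$ of initial infectives among $N$ individuals and a finite reproduction number $R_0$. It always holds if $R_0\le1$. If $R_0>1$, it holds if and only if $n\to\infty$ and $\E[Y\log^+((Y\wedge N)/n)]\to0$, where $Y$ is the total infectivity of an individual discounted at the Malthusian rate. Under a second moment condition, the uniform error in the supercritical case is of exact order $n^{-1/2}$. When the criterion fails, a major outbreak still follows the deterministic curve after a random time shift.
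\end{abstract}

\keywords{Functional law of large numbers, uniform-in-time convergence, Kermack--McKendrick equation, infection age, Kesten--Stigum condition, rate of convergence, Sellke construction}

\maketitle

\section{Introduction}

Kermack and McKendrick \cite{KM27} described an epidemic by a nonlinear renewal equation, in which infectivity depends on the time elapsed since infection. Pang and Pardoux \cite[Theorem 2.1]{PP} obtained this equation, together with the distribution of the infection ages, as the functional law of large numbers (FLLN) limit of an individual-based model with i.i.d.\ random infectivity functions. In their theorem the infectivity functions are bounded, with a bounded number of jumps and a deterministic modulus of continuity. The number $n$ of initially infected individuals is proportional to the population size $N$, and the convergence is locally uniform, with no rate.

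Most epidemics start from $n\ll N$ individuals. Their macroscopic part then takes place at times of order $\log(N/n)$, about which a theorem on compact intervals says nothing. One would like the deterministic model, started from the same initial data, to be accurate \emph{at all times} as soon as $n$ is large. In this paper, we show that this is true under an $x\log x$ condition and false without it, and we find the exact range of $n$ in every case.

Let $\lambda$ be the infectivity function of an individual, and let $\sE_N$ be the supremum, over all times and infection ages, of the distance between the rescaled stochastic model and the deterministic one. We assume that $R_0=\E\int_0^\infty\lambda(t)dt$ is finite, and impose two mild conditions on the initial infectives. If $R_0\le1$, then $\sE_N\to0$ for every choice of $n$. If $R_0>1$, let $\alpha$ be the Malthusian parameter and $Y=\int_0^\infty e^{-\alpha t}\lambda(t)dt$. Our main result (Theorem \ref{thm-FLLN}) is that
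\[
\sE_N\to0\ \text{ in probability}\quad\Longleftrightarrow\quad n\to\infty\ \text{ and }\ \E\Big[Y\log^+\frac{Y\wedge N}{n}\Big]\to0\,.
\]
The aggregate infectivity also converges uniformly if $\lambda$ is c\`adl\`ag, vanishes at infinity and has an integrable supremum. Under a second moment condition, $\E[\sE_N]\le Cn^{-1/2}$, and this order is exact when $R_0>1$ and $n\le N/2$ (Theorem \ref{thm-rate}). When the criterion fails, a major outbreak has the right shape and only its timing is wrong (Theorem \ref{thm-shift}).

The proofs use the monotonicity of the model in Sellke's construction. We trap the cumulative infection pressure between two deterministic barriers, so that only sums of independent monotone processes have to be estimated. The width of the barriers is controlled by a bound on the Green function of the linearized equation which is uniform in time and in $n/N$.

\subsection{Literature review}

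The FLLN for random infectivity functions goes back to Forien, Pang and Pardoux \cite{FPP1}. In \cite{FPP2} the same authors reduced the assumptions to boundedness and c\`adl\`ag paths. Their coupling gives an error of order $N^{-1/2}$ for the infection times on $[0,T]$, with a constant exponential in $T$. They also remark, for their multi-patch model, that a moment condition on $\sup_t\lambda(t)$ would be more satisfactory than a deterministic bound. Fluctuations of order $N^{-1/2}$ on compact intervals are identified in \cite{PPspde}. Duchamps, Foutel-Rodier and Schertzer \cite{DFS} proved the FLLN for the age structure in a more general model, with arbitrary point processes of contacts, under a first moment condition only. Thus the removal of boundedness is already known for the counting processes on compact intervals. All these limit theorems assume a positive initial fraction of infectives. The speed of convergence and the start from few infectives are discussed as further questions in \cite{DFS}.

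Barbour and Reinert \cite{BR} treated a single initial infective. They proved uniform convergence of the susceptible fraction after a random time shift, for general point processes of contacts. They assume a second moment for the number of contacts, and a second moment and a lower bound on the density for the generation time. For the present model, Theorem \ref{thm-shift} removes these conditions and includes the age profile and the aggregate infectivity. Unlike \cite{BR}, it does not identify the law of the shift. See \cite{JLW} for uniform convergence after a time shift in a Markovian epidemic on random graphs. The limit curve is due to Diekmann \cite{Diek}.

The threshold construction is Sellke's \cite{Sellke}, and it was used for laws of large numbers by Reinert \cite{Reinert}. The fact that the deterministic model bounds the mean of the stochastic one (Lemma \ref{lem-mean}) is due to Wilkinson, Ball and Sharkey \cite{WBS1,WBS2} in closely related settings. The condition $\E[Y\log^+Y]<\infty$ is the Kesten--Stigum condition \cite{KS} for general branching processes \cite{Doney}, and our truncations are modeled on the classical ones of that theory. We do not know of an earlier necessary and sufficient condition for the deterministic approximation of this model, nor of an error bound that is uniform in time and in $n$.

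\subsection{Organization of the paper}
Section \ref{sec-model} contains the model and the results. The deterministic equation is studied in Section \ref{sec-det}. We prove the FLLN in Section \ref{sec-proof}, the rate of convergence in Section \ref{sec-rate}, and the time-shifted FLLN in Section \ref{sec-shift}. The Appendix proves a maximal inequality.

\subsection{Notation}
We write $\|\cdot\|$ for the supremum norm over all the arguments of a function, and $\TV$ for the total variation on $\R$. Functions defined on $\R_+$ are extended by $0$ to $(-\infty,0)$, and $(k*h)(t)=\int_0^\infty k(u)h(t-u)du$. We set $\bar X^N=N^{-1}X^N$, $\E[X;\mathcal O]=\E[X\bone_{\mathcal O}]$, $\inf\emptyset=\infty$, and
\[ f(y)=1-e^{-y}. \]
The constants $c,C\in(0,\infty)$ may change from line to line. They depend only on the law of $\lambda$ and on the bounds in the assumptions in force, and never on $N$ or $n$.

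\section{Model and FLLN}\label{sec-model}

\subsection{Model description}

At time $0$, a deterministic number $n=n_N\in\{1,\dots,N\}$ of individuals are infected and the others are susceptible. Put $\ep=n/N$ and $s=1-\ep$. The index $j$ runs over the $n$ initial infectives, and the index $i$ over the $N-n$ initial susceptibles.

Individual $i$ carries a copy $(\lambda_i,\eta_i)$ of a pair $(\lambda,\eta)$. The infectivity $\lambda$ is a nonnegative jointly measurable process on $\R_+$, with mean $\bl(t)=\E[\lambda(t)]$. The infected period $\eta\in[0,\infty)$ has distribution function $F=1-F^c$. Individual $j$ has a deterministic infection age $a_j\ge0$ at time $0$, an infectivity $\lambda^0_j(t)\ge0$ at time $t$, and a remaining infected period $\eta^0_j$. The ages, and the laws of the pairs $(\lambda^0_j,\eta^0_j)$, may depend on $j$ and $N$. All the pairs are independent. In applications $\lambda$ vanishes after $\eta$, but we need no relation between the two. Let
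\[
\Lambda(t)=\int_0^t\lambda(u)du,\qquad Z=\Lambda(\infty),\qquad R_0=\E[Z],
\]
and define $\Lambda_i,Z_i,\Lambda^0_j,Z^0_j$ in the same way.

If $\tau_i$ denotes the infection time of $i$, the aggregate infectivity and the infection pressure are
\[
\sI^N(t)=\sum_j\lambda^0_j(t)+\sum_i\lambda_i(t-\tau_i),\qquad H^N(t)=\int_0^t\oI^N(u)du\,.
\]
Each susceptible is infected at rate $\oI^N(t)$. We realize this with standard exponential variables $Q_i$, independent of each other and of everything else, by setting
\[ \tau_i=\inf\{t\ge0:H^N(t)\ge Q_i\}. \]
This defines the process by induction on the successive infections. It has the same law as the process built from a Poisson random measure in \cite{PP}. Let $A^N(t)=\sum_i\bone_{\tau_i\le t}$, $S^N=N-n-A^N$, and
\begin{align*}
\mfI^N(t,x)&=\sum_j\bone_{a_j+t\le x}\bone_{\eta^0_j>t}+\sum_i\bone_{t-x<\tau_i\le t<\tau_i+\eta_i}\,,\\
R^N(t)&=\sum_j\bone_{\eta^0_j\le t}+\sum_i\bone_{\tau_i+\eta_i\le t}\,.
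\end{align*}
These count the infected individuals with infection age at most $x$, and the recovered individuals.

\subsection{FLLN}

\begin{assumption}\label{AS-mean}
$R_0<\infty$, and $\lim_{b\to\infty}\sup_N n^{-1}\sum_j\E[Z^0_j;Z^0_j>b]=0$.
\end{assumption}

\begin{assumption}\label{AS-init}
There are $t_0,c_0>0$ such that $n^{-1}\sum_j\E[\Lambda^0_j(t_0)]\ge c_0$ for all $N$.
\end{assumption}

The next assumption is used only for statements about the aggregate infectivity.

\begin{assumption}\label{AS-force}
The process $\lambda$ is c\`adl\`ag, tends to $0$ at infinity, and $\E\|\lambda\|<\infty$. There are a process $\hat\lambda$ with the same properties and a constant $C_0$ such that $\lambda^0_j=\hat\lambda_j(a_j+\cdot)$, where the $\hat\lambda_j$ are independent and their laws are at most $C_0$ times the law of $\hat\lambda$.
\end{assumption}

\begin{remark}
Suppose that $\lambda^0_j$ has the law of $\lambda(a_j+\cdot)$, either unconditioned as in \cite{PP}, or conditioned on $\eta>a_j$ with $F^c(a_j)$ bounded away from $0$. Then Assumption \ref{AS-mean} reduces to $R_0<\infty$, and Assumption \ref{AS-force} to its first sentence. Assumption \ref{AS-init} says that the initial infectives are really infectious, so that $n$ measures the size of the initial condition.
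\end{remark}

The deterministic model with the same initial data is the system of \cite{PP}:
\begin{equation}\label{eq-system}
\begin{aligned}
\bar S_N(t)&=s-\bar A_N(t),\qquad \bar A_N(t)=\int_0^t\bar S_N(u)\oI_N(u)du,\\
\oI_N(t)&=\frac1N\sum_j\E[\lambda^0_j(t)]+\int_0^t\bl(t-u)d\bar A_N(u),\\
\bar\mfI_N(t,x)&=\frac1N\sum_j\bone_{a_j+t\le x}\P(\eta^0_j>t)+\int_{(t-x)^+}^tF^c(t-u)d\bar A_N(u),\\
\bar R_N(t)&=\frac1N\sum_j\P(\eta^0_j\le t)+\int_0^tF(t-u)d\bar A_N(u)\,.
\end{aligned}
\end{equation}
It has a unique solution (see Section \ref{sec-det}). We measure the error over all $t,x\ge0$ by
\[
\sE_N=\|\bar S^N-\bar S_N\|+\|\bar\mfI^N-\bar\mfI_N\|+\|\bar R^N-\bar R_N\|\le3,\qquad \sE'_N=\|\oI^N-\oI_N\|\,.
\]
When $R_0>1$, let $\alpha>0$ solve $\int_0^\infty e^{-\alpha t}\bl(t)dt=1$, and put
\[
Y=\int_0^\infty e^{-\alpha t}\lambda(t)dt,\qquad \ell(y)=\E[Y;Y>y],\qquad
\kappa_N=\int_n^N\ell(y)\frac{dy}y=\E\Big[Y\log^+\frac{Y\wedge N}n\Big].
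\]

\begin{theorem}\label{thm-FLLN}
Let Assumptions \ref{AS-mean} and \ref{AS-init} hold, and let $N\to\infty$.
\begin{itemize}
\item[(i)] If $R_0\le1$, then $\sE_N\to0$ in probability.
\item[(ii)] If $R_0>1$, then $\sE_N\to0$ in probability if and only if
\begin{equation}\label{eq-crit}
n\to\infty\quad\text{and}\quad\kappa_N\to0\,.
\end{equation}
\end{itemize}
In either case, if $\sE_N\to0$ and Assumption \ref{AS-force} holds, then $\sE'_N\to0$ in probability.
\end{theorem}

Since $\kappa_N\le\ell(n)\log(N/n)$, the criterion always holds when $\liminf n/N>0$. If $\lambda$ is bounded, so is $Y$, and the criterion reduces to $n\to\infty$. More generally, we have the following.

\begin{coro}\label{coro-KS}
Let $1<R_0<\infty$. Then $\sE_N\to0$ in probability for all initial data which satisfy Assumptions \ref{AS-mean}, \ref{AS-init} and $n\to\infty$, if and only if $\E[Y\log^+Y]<\infty$.
\end{coro}

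\begin{remark}
If $\ell(y)\sim c(\log y)^{-\gamma}$ with $0<\gamma\le1$, then \eqref{eq-crit} is equivalent to $\log(N/n)=o((\log N)^\gamma)$. In this example even $n=N^{0.99}$ initial infectives are not enough.
\end{remark}

We next return to the setting of \cite{PP}, where the limit does not depend on $N$. There, the ages may be random and lie in a fixed interval $[0,\bar x]$. The distribution functions of $\nu_N=N^{-1}\sum_j\delta_{a_j}$ converge uniformly, in probability, to that of an atomless measure $\nu$ with mass in $(0,1)$. Given the ages, $\lambda^0_j$ has the law of $\lambda(a_j+\cdot)$, and $\P(\eta^0_j>t)=F^c(a_j+t)/F^c(a_j)$. The limit $(\bar S,\oI,\bar\mfI,\bar R)$ solves \eqref{eq-system} with $s=1-\nu(\R_+)$ and with the averages over $j$ replaced by integrals against $\nu$. In this setting we can allow $R_0=\infty$.

\begin{coro}\label{coro-PP}
In the setting just described, suppose only that $\bl$ is locally integrable. Then $(\bar S^N,\bar\mfI^N,\bar R^N)\to(\bar S,\bar\mfI,\bar R)$ in probability, locally uniformly in $t$ and uniformly in $x$. If $\bar S$ is not constant, the convergence is uniform in $(t,x)\in\R_+^2$. The same statements hold for $\oI^N\to\oI$ if $\lambda$ is c\`adl\`ag, tends to $0$ at infinity, and $\E\|\lambda\|<\infty$.
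\end{coro}

The infectivity functions of \cite{PP} satisfy all these conditions.

\subsection{Rate of convergence}

\begin{theorem}\label{thm-rate}
Let Assumptions \ref{AS-mean} and \ref{AS-init} hold. In (i) and (ii), assume also that $\E[Z^2]<\infty$ and $\sup_Nn^{-1}\sum_j\E[(Z^0_j)^2]<\infty$.
\begin{itemize}
\item[(i)] For all $N$ and all $z>0$,
\[ \P\big(\sE_N>zn^{-1/2}\big)\le Cz^{-2}. \]
The same bound holds for $\sE'_N$ if Assumption \ref{AS-force} holds and $\E[\TV(\lambda)^2+\TV(\hat\lambda)^2]<\infty$.
\item[(ii)] If $R_0>1$ and $n\le N/2$, then $\P(\sE_N\ge cn^{-1/2})\ge c$. Consequently,
\[ cn^{-1/2}\le\E[\sE_N]\le Cn^{-1/2}. \]
\item[(iii)] Conversely, if $n=\lfloor N/2\rfloor$ and the sequence $\sqrt N\sE_N$ is tight, then $\E[Z^2]<\infty$.
\end{itemize}
\end{theorem}

\subsection{FLLN after a random time shift}

Let $1<R_0<\infty$, let $y_\infty$ be the positive root of $y=R_0f(y)$, and fix $y_0\in(0,y_\infty)$. By Lemma \ref{lem-entire} below, there is a unique nondecreasing function $H_*:\R\to\R_+$ with
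\begin{equation}\label{eq-entire}
H_*=\bl*f(H_*)\quad\text{on }\R
\end{equation}
and $H_*(0)=y_0$. Put $\bar A_*=f(H_*)$, $\bar S_*=1-\bar A_*$, $\bar\mfI_*(t,x)=\int_{t-x}^tF^c(t-u)d\bar A_*(u)$, and
\[
\bar R_*(t)=\int_{-\infty}^tF(t-u)d\bar A_*(u),\qquad \oI_*(t)=\int_{-\infty}^t\bl(t-u)d\bar A_*(u)\,.
\]
Let $T_N=\inf\{t:H^N(t)\ge y_0\}$. On $\{T_N<\infty\}$, define $\sE^*_N$ as $\sE_N$, with $(\bar S_N,\bar\mfI_N,\bar R_N)$ replaced by $(\bar S_*,\bar\mfI_*,\bar R_*)$ evaluated at time $t-T_N$. On $\{T_N=\infty\}$, let $\sE_N^*=\bar A^N(\infty)$.

\begin{theorem}\label{thm-shift}
Let Assumption \ref{AS-mean} hold, with $R_0>1$ and $n/N\to0$. Then $\sE^*_N\to0$ in probability. Under Assumption \ref{AS-force}, also $\bone_{T_N<\infty}\sup_{t\ge0}|\oI^N(t)-\oI_*(t-T_N)|\to0$ in probability. If Assumption \ref{AS-init} holds and $n\to\infty$, then $\P(T_N<\infty)\to1$.
\end{theorem}

\section{The deterministic model}\label{sec-det}

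In Sections \ref{sec-det}--\ref{sec-rate}, Assumptions \ref{AS-mean} and \ref{AS-init} are in force unless stated otherwise. Let
\[
G^N=\frac1N\sum_j\Lambda^0_j,\qquad g=\E[G^N],\qquad\text{so that}\quad c_0\ep\le g(t_0)\le g(\infty)\le C\ep\,.
\]
With $H(t)=\int_0^t\oI_N(u)du$, the first two lines of \eqref{eq-system} amount to $\bar A_N=sf(H)$ and
\[
H=\Phi H,\qquad\text{where}\quad\Phi h=g+s\,\bl*f(h)\,.
\]

For $w$ locally bounded on $\R_+$, let $\sR w=\sum_{k\ge0}\bl^{*k}*w$. We use repeatedly the following renewal inequality: if $v$ is locally bounded on $\R_+$ and $v\le w+\bl*v$, then $v\le\sR w$. The analogous statement holds for any positive linear operator dominated by $\bl*$. Since $f$ is increasing and $1$-Lipschitz on $\R_+$, Picard iteration from $0$ gives a unique solution $H$. It is continuous and nondecreasing, and $H\le g(\infty)+R_0\le C$.

Let $V=\sR\bone_{\R_+}$. If $w$ is nondecreasing and continuous with $w(0)=0$, then $\sR w(t)=\int_0^tV(t-u)dw(u)$.

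\subsection{The early phase}

Let $R_0>1$, and put
\[ m(t)=\ep e^{\alpha t},\qquad t_\ep=\alpha^{-1}\log(1/\ep),\qquad B=\sR g\,. \]
The function $e^{-\alpha t}V(t)$ solves a renewal equation with forcing term $e^{-\alpha t}$ and with the probability density $e^{-\alpha t}\bl(t)$, which has a finite mean. By the key renewal theorem it has a finite positive limit. Hence
\begin{equation}\label{eq-V}
ce^{\alpha t}\le V(t)\le Ce^{\alpha t}\ \ (t\ge0),\qquad B\le Cm,\qquad B\ge cm\ \text{ on }[t_0,\infty)\,.
\end{equation}
For $\theta\in[0,1]$, let $H^\theta$ be the solution obtained when $g$ is replaced by $(1-\theta)g$. Note that $H^1=0$.

\begin{lemma}\label{lem-early}
Let $R_0>1$. Then $0\le B-\bar A_N\le Cm^2$ and $H\le Cm$. There is a time $t_*\le t_\ep+t_0$ such that $H(t_*)-H^\theta(t_*)\ge c\theta$ for all $\theta\in[0,1]$. In particular, $H(t_*)\ge c$.
\end{lemma}

\begin{proof}
By the monotonicity of the Picard iteration, $D=H-H^\theta\ge0$. Since $e^{-H}D\le f(H)-f(H^\theta)\le D$,
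\[
\theta g+\bl*(se^{-H}D)\le D\le\theta g+\bl*D\,.
\]
The second inequality gives $D\le\theta B$, and in particular $H\le B\le Cm$. Thus $1-se^{-H}\le\ep+H\le Cm$, and the first inequality gives
\[ \theta B-D\le C\theta\,\bl*m^2+\bl*(\theta B-D). \]
Since $\int e^{-2\alpha u}\bl(u)du<1$, we have $\sR(\bl*m^2)\le Cm^2$. So $0\le\theta B-D\le C\theta m^2$. Taking $\theta=1$ and using $0\le H-sf(H)\le\ep H+H^2\le Cm^2$, we obtain the bound on $B-\bar A_N$.

By \eqref{eq-V}, there is a constant $\delta_0\in(0,1]$ such that $D(t)\ge c\theta m(t)$ whenever $t\ge t_0$ and $m(t)\le\delta_0$. If $m(t_0)\le\delta_0$, define $t_*$ by $m(t_*)=\delta_0$. Otherwise $\ep\ge c$, and we take $t_*=t_0$ and use $D\ge\theta g$.
\end{proof}

\subsection{The linearized equation}

Let $L\phi=s\,\bl*(e^{-H}\phi)$ be the derivative of $\Phi$ at $H$. For an integer $k\ge0$, let $\psi_k\ge0$ be the locally bounded solution of
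\[ \psi_k=\bone_{[k,\infty)}+L\psi_k\,. \]
Clearly $\psi_k\le V(\cdot-k)$. When $R_0>1$, we put
\[
U=m\wedge1,\qquad K=\lfloor t_\ep\rfloor,\qquad U_k=U(k)=\ep e^{\alpha k}\quad(0\le k\le K),
\]
and we split $\R_+$ into the blocks $\TT_k=[k,k+1)$ for $k<K$, and $\TT_K=[K,\infty)$. Then $U_k\le U\le e^\alpha U_k$ on $\TT_k$, and $\sum_kU_k\le C$.

\begin{lemma}\label{lem-Green}
If $R_0\le1$, then $H\le C\sqrt\ep$ and $\psi_0\le C/\sqrt\ep$. If $R_0>1$, then $H\le CU$ and $\psi_k\le CU/U_k$ for $0\le k\le K$.
\end{lemma}

\begin{proof}
The function $q(y)=f(y)-ye^{-y}$ is increasing on $\R_+$, with $q(0)=0$. Therefore
\[ H-LH=g+s\,\bl*q(H) \]
is nonnegative and nondecreasing. Suppose that it is at least $\gamma>0$ at some time $t_1\ge k$, and let $M=V(t_1-k)\ge1$. Since $\psi_k\le M$ on $[0,t_1]$, the function $\psi=\psi_k\bone_{(t_1,\infty)}$ satisfies
\[
\psi\le(1+R_0M)\bone_{(t_1,\infty)}+L\psi\le\frac{(1+R_0)M}\gamma(H-LH)+L\psi\,.
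\]
By the renewal inequality for $L$,
\begin{equation}\label{eq-late}
\psi_k\le(1+R_0)V(t_1-k)H/\gamma\quad\text{on }(t_1,\infty)\,.
\end{equation}

If $R_0\le1$, then $cH(\infty)^2\le H(\infty)-f(H(\infty))\le g(\infty)\le C\ep$. We conclude by taking $k=0$, $t_1=t_0$ and $\gamma=c_0\ep$.

If $R_0>1$, then $H\le CU$ by Lemma \ref{lem-early} and $H\le C$. Choose $u_0$ with $\int_0^{u_0}\bl(u)du\ge1$, and let $t_1=t_\ep+t_0+u_0$. Then $(H-LH)(t_1)\ge c_0\ep+s\,q(H(t_*))\ge c$. For $t>t_1$, \eqref{eq-late} gives $\psi_k(t)\le Ce^{\alpha(t_\ep-k)}=CU(t)/U_k$. For $t\le t_1$, we have $\psi_k(t)\le Cm(t)/U_k\le CU(t)/U_k$.
\end{proof}

\subsection{Solutions on the whole line}

The first assertion of the next lemma goes back to Diekmann \cite{Diek}. We give a proof which needs only $1<R_0<\infty$. It uses Deny's theorem \cite{Deny} in the following form. If $k\ge0$ is a nonzero integrable function on $\R_+$, then every continuous solution $v\ge0$ of $v=k*v$ on $\R$ is a mixture of those exponentials $e^{\gamma t}$ for which $\int e^{-\gamma u}k(u)du=1$.

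\begin{lemma}\label{lem-entire}
Let $1<R_0<\infty$. There is a unique nondecreasing solution $H_*\ge0$ of \eqref{eq-entire} with $H_*(0)=y_0$. It is continuous and increases from $0$ to $y_\infty$. If $h_p:\R\to\R_+$ are nondecreasing, $h_p(0)=y_0$ and $\|h_p-\bl*f(h_p)\|\to0$, then $\|h_p-H_*\|\to0$.
\end{lemma}

\begin{proof}
The iterates of $h\mapsto\bl*f(h)$ started from $e^{\alpha t}$ form a decreasing sequence of nondecreasing functions. Since $f(y)\ge y-y^2$, they stay above $e^{\alpha t}-Me^{2\alpha t}$ as soon as $(M+1)\int e^{-2\alpha u}\bl(u)du\le M$. Their limit is thus a nonconstant solution.

Let $h\ge0$ be any nonconstant nondecreasing solution. It is bounded and continuous. Its limits at $\mp\infty$ solve $y=R_0f(y)$, so they are $0$ and $y_\infty$. Fix $\beta\in(\alpha/2,\alpha)$ and put $v(t)=e^{-\beta t}h(t)$. Since $\int e^{-\beta u}\bl(u)du>1$ and $f(y)\sim y$ at $0$, there are $\rho>1$, $M$ and $t_1$ such that
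\[ v(t)\ge\rho\min_{[t-M,t]}v\quad\text{for }t\le t_1. \]
If $r\le t_1$ and $h(r)>0$, the minimum of $v$ over $[r,t_1]$ is therefore attained in $[r,r+M]$. This gives $v(t_1)\ge e^{-\beta M}v(r)$, and so $h(t)=O(e^{\beta t})$ on $\R$.

As $2\beta>\alpha$, the series $w=\sum_{k\ge1}\bl^{*k}*(h-f(h))$ converges, and $0\le w(t)=O(e^{2\beta t})$. The continuous function $h+w$ satisfies $h+w=\bl*(h+w)$. By Deny's theorem, $h(t)=be^{\alpha t}+O(e^{2\beta t})$ for some $b>0$. If two solutions have the same $b$, the modulus $d$ of their difference satisfies $d(t)=O(e^{2\beta t})$ and $d\le\bl*d$, and iteration gives $d=0$. Hence all nonconstant solutions are translates of each other.

They are also strictly increasing. Indeed, if $h(t)=h(t')$ with $t<t'$, and $u>0$ is in the support of $\bl(u)du$, then the equation forces $h(t-ku)=h(t'-ku)$ for all $k\ge1$. This contradicts $h(t)\sim be^{\alpha t}$ at $-\infty$. Since the constant $y_0$ is not a solution, the first assertions follow.

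Finally, the functions $\bl*f(h_p)$ are bounded and equicontinuous. Any locally uniform limit point of $(h_p)$ solves \eqref{eq-entire} and equals $y_0$ at $0$, so it is $H_*$. Moreover $h_p(\infty)-R_0f(h_p(\infty))\to0$, so $\limsup h_p(\infty)\le y_\infty$. By monotonicity, the convergence is uniform on $\R$.
\end{proof}

\section{Proof of the FLLN}\label{sec-proof}

We shall use the following standard inequalities of empirical process theory. A proof is recalled in the Appendix.

\begin{lemma}\label{lem-max}
There is a universal constant $C$ with the following properties.
\begin{itemize}
\item[(a)] If $X_1,\dots,X_p$ are independent, nonnegative, nondecreasing, right-continuous processes on an interval, then $\E\big\|\sum_l(X_l-\E X_l)\big\|^2\le C\sum_l\E\|X_l\|^2$.
\item[(b)] If $(\xi_l,\xi'_l)$, $1\le l\le p$, are independent random points of $[-\infty,\infty]^2$, then
\[ \E\sup_{u,t\in\R}\Big|\sum_l\big(\bone_{\xi_l\le u,\,\xi'_l\le t}-\P(\xi_l\le u,\xi'_l\le t)\big)\Big|^2\le Cp\,. \]
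\end{itemize}
\end{lemma}

\subsection{Comparison with deterministic barriers}

For a nondecreasing function $h:\R\to[0,\infty]$, let $\sigma_i^h=\inf\{t\in\R:h(t)\ge Q_i\}$. Let $\sH$ be the set of finite nondecreasing functions which vanish on $(-\infty,0)$. For $h\in\sH$, define
\[
\Phi^Nh(t)=G^N(t)+\frac1N\sum_i\Lambda_i(t-\sigma^h_i)\,.
\]
This function is continuous and nondecreasing. We have $\tau_i=\sigma_i^{H^N}$ and $H^N=\Phi^NH^N$. For deterministic $h$, the terms of $\Phi^Nh$ are independent and $\E[\Phi^Nh]=\Phi h$. We then write $\sigma^h$ for a copy of $\sigma_i^h$ which is independent of $(\lambda,\eta)$.

\begin{lemma}\label{lem-comp}
Almost surely, for all $h\in\sH$: if $\Phi^Nh\le h$ then $H^N\le h$, and if $\Phi^Nh\ge h$ then $H^N\ge h$.
\end{lemma}

\begin{proof}
Write $\sigma_i=\sigma_i^h$. Let $\Phi^Nh\le h$, and suppose that $\tau_i<\sigma_i$ for some $i$. Choose such an $i$ with $\tau_i$ minimal. Only individuals $l$ with $\tau_l<\tau_i$ contribute to $H^N(\tau_i)$, and they satisfy $\sigma_l\le\tau_l$. Thus $Q_i\le H^N(\tau_i)\le\Phi^Nh(\tau_i)\le h(\tau_i)$, which contradicts $\tau_i<\sigma_i$. So $\sigma_i\le\tau_i$ for all $i$, and $H^N\le\Phi^Nh\le h$.

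Let $\Phi^Nh\ge h$, and suppose that $\sigma_i<\tau_i$ for some $i$, chosen with $\sigma_i$ minimal. By the continuity of $\Phi^Nh$ and the same argument, $Q_i\le h(\sigma_i+)\le\Phi^Nh(\sigma_i)\le H^N(\sigma_i)$. This is again a contradiction, and so $H^N\ge\Phi^Nh\ge h$.
\end{proof}

\begin{lemma}\label{lem-mean}
For all $t\in[0,\infty]$, $\E[H^N(t)]\le H(t)$.
\end{lemma}

\begin{proof}
Let $H^{N,i}$ be the pressure when $\lambda_i$ is replaced by $0$. It is independent of $(Q_i,\lambda_i)$, and it agrees with $H^N$ up to time $\tau_i$. Lemma \ref{lem-comp}, applied to the modified system with $h=H^N$, gives $H^{N,i}\le H^N$. Hence $\tau_i$ is independent of $\lambda_i$, and by Jensen's inequality
\[ \P(\tau_i\le t)=\E[f(H^{N,i}(t))]\le f(\E[H^N(t)]). \]
The bounded function $v=\E[H^N]$ thus satisfies $v\le\Phi v$. Then $(v-H)^+\le\bl*(v-H)^+$, and so $v\le H$.
\end{proof}

\begin{prop}\label{prop-barrier}
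{\rm(a)} Let $R_0\le1$ and $w>0$. There are deterministic $h^\pm\in\sH$ such that, if $\|\Phi^Nh^\pm-\Phi h^\pm\|\le w$ for both signs, then $\|H^N-H\|\le Cw/\sqrt\ep$.

{\rm(b)} Let $R_0>1$. There is a constant $\Theta_0>0$ with the following property. For all numbers $\omega_0,\dots,\omega_K\ge0$ with $\Theta=\sum_k\omega_k\le\Theta_0$, there are deterministic $h^\pm\in\sH$, with $h^-\le H$ and $h^+\le CU$, such that
\begin{align*}
\Phi^Nh^+-\Phi h^+\le\omega_kU_k\ \text{ on every }\TT_k\quad&\Longrightarrow\quad H^N\le H+C\Theta,\\
\Phi h^--\Phi^Nh^-\le\omega_kU_k\ \text{ on every }\TT_k\quad&\Longrightarrow\quad H^N\ge H-C\Theta\,.
\end{align*}
\end{prop}

\begin{proof}
Let $w,\phi\ge0$ be bounded measurable functions on $\R_+$. For $t\ge0$, put
\[
h^+(t)=\inf_{u\ge t}(H+\phi)(u),\qquad h^-(t)=\sup_{u\le t}(H-\phi)^+(u)\le H(t)\,.
\]
Suppose first that $\phi\ge w+L\phi$. By concavity, $\Phi h^+\le H+L\phi\le H+\phi-w$. If $\Phi^Nh^+-\Phi h^+\le w$, the nondecreasing function $\Phi^Nh^+$ lies below $H+\phi$, hence below $h^+$. Lemma \ref{lem-comp} gives $H^N\le H+\phi$.

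Suppose next that
\begin{equation}\label{eq-super}
\phi\le1\quad\text{and}\quad\phi\ge w+L\phi+\bl*\phi^2\,.
\end{equation}
Then $f(h^-)\ge f(H)-e^{-H}(e^\phi-1)\ge f(H)-e^{-H}\phi-\phi^2$, so $\Phi h^-\ge H-\phi+w$. If $\Phi h^--\Phi^Nh^-\le w$, the nondecreasing function $\Phi^Nh^-$ lies above $(H-\phi)^+$, hence above $h^-$. Lemma \ref{lem-comp} gives $H^N\ge H-\phi$.

For (a), take $\phi=2w\psi_0$. Then $\phi-L\phi=2w$, and $\phi\le Cw/\sqrt\ep$ by Lemma \ref{lem-Green}. This gives the upper bound. If $w\le c\ep$ with $c$ small, then \eqref{eq-super} holds and gives the lower bound. If $w>c\ep$, the lower bound is trivial, because $H\le C\sqrt\ep\le Cw/\sqrt\ep$.

For (b), take
\[
w=\sum_k\omega_kU_k\bone_{[k,\infty)},\qquad\phi=\sum_k\big(\omega_kU_k+\Theta U_k^2\big)\psi_k\,.
\]
Then $\phi-L\phi\ge w+e^{-2\alpha}\Theta U^2$. Lemma \ref{lem-Green} gives $\phi\le C\Theta U$, and so $\bl*\phi^2\le C\Theta^2U^2$. Thus \eqref{eq-super} holds if $\Theta_0$ is small enough.
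\end{proof}

\subsection{Convergence of the infection pressure}

\begin{lemma}\label{lem-GC}
Under Assumption \ref{AS-mean} alone, $\sup_{h\in\sH}\|\Phi^Nh-\Phi h\|\to0$ in probability. If $n\to\infty$, then also $\E\|G^N-g\|=o(\ep)$.
\end{lemma}

\begin{proof}
Applying Lemma \ref{lem-max}(a) to the processes $\Lambda^0_j\wedge b$, we get
\[
\E\|G^N-g\|\le\ep\Big(Cbn^{-1/2}+\frac2n\sum_j\E(Z^0_j-b)^+\Big).
\]
This proves the last claim. It also shows that $\E\|G^N-g\|\to0$ in all cases, since $\ep n^{-1/2}\le N^{-1/2}$.

Fix $p\ge1$. For $1\le l\le p$, let $X_l(u)=N^{-1}\sum_i\bone_{(l-1)/p<f(Q_i)\le l/p}\Lambda_i(u)$. Then $\E[X_l]=s\E[\Lambda]/p$, and the same truncation gives $\E\|X_l-\E X_l\|\to0$. For $h\in\sH$, let $r_l=\inf\{t\ge0:f(h(t))\ge l/p\}$, $0\le l\le p$. Then
\[
\sum_lX_l(t-r_l)\le\Phi^Nh(t)-G^N(t)\le\sum_lX_l(t-r_{l-1})\,.
\]
The expectations of the two bounds enclose $\Phi h(t)-g(t)$, and their difference telescopes to at most $R_0/p$. Therefore
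\[ \sup_{h\in\sH}\|\Phi^Nh-\Phi h\|\le\|G^N-g\|+\sum_l\|X_l-\E X_l\|+R_0/p\,. \]
Let $N\to\infty$ and then $p\to\infty$.
\end{proof}

\begin{prop}\label{prop-pressure}
If $R_0\le1$, or if $R_0>1$ and \eqref{eq-crit} holds, then $\|H^N-H\|\to0$ in probability.
\end{prop}

\begin{proof}
Let $R_0\le1$. By passing to subsequences, we may assume that $\ep\to0$ or that $\ep$ is bounded away from $0$. In the first case, $\E\|H^N-H\|\le2H(\infty)\le C\sqrt\ep$ by Lemmas \ref{lem-mean} and \ref{lem-Green}. In the second case, we apply Proposition \ref{prop-barrier}(a) and Lemma \ref{lem-GC}.

Let now $R_0>1$. We first prove a lower bound on $H^N$, and then deduce the upper bound from Lemma \ref{lem-mean}.

{\bf Step 1.} Fix a small $\delta\in(0,1)$, and put
\[ b_k=\delta^3ne^{\alpha k/2},\qquad\rho_k=\delta e^{-\alpha k/8},\qquad0\le k\le K\,. \]
Let $h\in\sH$ be deterministic with $h\le H$. For $t\in\TT_k$,
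\begin{equation}\label{eq-three}
\Phi h(t)-\Phi^Nh(t)\le\|G^N-g\|+\E\big(\Lambda(t-\sigma^h)-b_k\big)^++M_k,
\end{equation}
where
\[ M_k=\sup_{t\in\TT_k}\Big|\frac1N\sum_i\big(\Lambda_i(t-\sigma_i^h)\wedge b_k-\E[\Lambda(t-\sigma^h)\wedge b_k]\big)\Big|. \]
By Lemma \ref{lem-GC}, with probability tending to one, $\|G^N-g\|\le\delta\ep\le\rho_kU_k$ for all $k$.

On $\TT_k$ we have $\E[\Lambda(t-\sigma^h)]\le R_0h(t)\le CU_k$. So Lemma \ref{lem-max}(a) gives $\E[M_k^2]\le Cb_kU_k/N$, and
\[
\sum_k\P(M_k>\rho_kU_k)\le C\sum_k\frac{b_k}{\rho_k^2\,ne^{\alpha k}}=C\delta\sum_ke^{-\alpha k/4}\le C\delta\,.
\]

Consider the middle term of \eqref{eq-three}. For $k=K$ it is at most $\E(Z-\delta^3n)^+$, and $U_K\ge e^{-\alpha}$. For $k<K$, since $h\le Cm$, it equals
\[
\E\int_0^t\lambda(u)\bone_{\Lambda(u)>b_k}f(h(t-u))du\le CU_k\,\E\int_0^\infty e^{-\alpha u}\lambda(u)\bone_{\Lambda(u)>b_k}du\,.
\]
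If $e^{-\alpha u}>\rho_k$ and $\Lambda(u)>b_k$, then $Y\ge e^{-\alpha u}\Lambda(u)>\rho_kb_k$. The last expectation is therefore at most $\ell(\rho_kb_k)+\rho_kR_0$.

We conclude that, with probability at least $1-C\delta-o(1)$, we have $\Phi h-\Phi^Nh\le\omega_kU_k$ on every $\TT_k$, where
\[
\omega_k=C\big(\rho_k+\ell(\rho_kb_k)+\bone_{k=K}\E(Z-\delta^3n)^+\big).
\]
These numbers do not depend on $h$. Since $\ell$ is nonincreasing and $\rho_kb_k=\delta^4ne^{3\alpha k/8}\le N$,
\[
\sum_k\ell(\rho_kb_k)\le\ell(\delta^4n)+C\int_{\delta^4n}^N\ell(y)\frac{dy}y\le C\big(1+\log(1/\delta)\big)\ell(\delta^4n)+C\kappa_N\longrightarrow0\,.
\]
Hence $\Theta\le C\delta+o(1)$. Taking for $h$ the function $h^-$ of Proposition \ref{prop-barrier}(b), we obtain $\P(H^N\ge H-C\delta)\ge1-C\delta-o(1)$. Since $\delta$ is arbitrary and $H\le C$,
\[ d_N:=\E\|(H-H^N)^+\|\to0\,. \]

{\bf Step 2.} By Lemma \ref{lem-mean}, $\E|H^N(t)-H(t)|\le2d_N$ for every $t\in[0,\infty]$. Choose at most $C/\delta$ points of $[0,\infty]$, including $0$ and $\infty$, such that $H$ increases by at most $\delta$ between consecutive ones. Both functions are monotone, so $\E\|H^N-H\|\le\delta+Cd_N/\delta$. The result follows.
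\end{proof}

\subsection{Convergence of the age profile and of the aggregate infectivity}

Let $\mathcal C$ be the set of continuous nondecreasing functions $h:\R\to\R_+$ with $h(-\infty)=0$. For $h\in\mathcal C$, put
\[
J^Nh(u,t)=\frac1N\sum_i\bone_{\sigma_i^h\le u,\ \sigma_i^h+\eta_i\le t}\,,\qquad\Psi^Nh(t)=\frac1N\sum_i\lambda_i(t-\sigma^h_i)\,.
\]
For deterministic $h$, the expectations of these functions are
\[ Jh(u,t)=s\int_{-\infty}^uF(t-v)\,df(h(v)),\qquad\Psi h(t)=s\int_{-\infty}^t\bl(t-v)\,df(h(v))\,. \]
The next lemma does not use Assumptions \ref{AS-mean} and \ref{AS-init}.

\begin{lemma}\label{lem-transfer}
Let $h\in\mathcal C$ be deterministic and $\delta>0$. In each of the following statements, the bound holds simultaneously for all $\tilde h\in\mathcal C$ with $\|f(\tilde h)-f(h)\|\le\delta$, and the random variable $W$ does not depend on $\tilde h$.
\begin{itemize}
\item[(a)] $\|J^N\tilde h-Jh\|\le\delta+W$, with $\E[W^2]\le C/N$.
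\item[(b)] If $\lambda$ is c\`adl\`ag and $\E[\TV(\lambda)^2]<\infty$, then $\|\Psi^N\tilde h-\Psi h\|\le C\delta+W$, with $\E[W^2]\le C/N$.
\item[(c)] Under Assumption \ref{AS-force}, for each $\gamma>0$ there is a constant $C_\gamma$ such that $\|\Psi^N\tilde h-\Psi h\|\le C_\gamma\delta+W$, with $\E[W]\le C\gamma+C_\gamma N^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $h_\pm:\R\to[0,\infty]$ by $f(h_+)=(f(h)+\delta)\wedge1$ and $f(h_-)=(f(h)-\delta)^+$. Then
\[ \sigma_i^{h_+}\le\sigma_i^{\tilde h}\le\sigma_i^{h_-},\qquad|\P(\sigma^{h_\pm}\le v)-\P(\sigma^h\le v)|\le\delta\quad(v\in\R)\,. \]
For (a), $J^N\tilde h$ lies between $J^Nh_-$ and $J^Nh_+$. Conditioning on $\eta$ shows that their expectations are within $\delta$ of $Jh$. Their fluctuations are bounded by Lemma \ref{lem-max}(b).

For (b), write $\lambda$ as the difference of its positive and negative variations, and let $\chi$ be either of them. The sum $N^{-1}\sum_i\chi_i(t-\sigma_i^{\tilde h})$ lies between the corresponding sums for $h_-$ and $h_+$. Since $\E[\chi(t-\sigma^{h_\pm})]=\E\int\P(\sigma^{h_\pm}\le t-a)\chi(da)$, their expectations are within $\delta\,\E[\chi(\infty)]$ of the expectation for $h$. Their fluctuations are bounded by Lemma \ref{lem-max}(a).

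For (c), let $\lambda^\gamma$ be the step function which is reset to the current value of $\lambda$ whenever the two differ by more than $\gamma$. It has finitely many jumps, because $\lambda$ is c\`adl\`ag and has a limit at infinity. Put $\tilde\lambda=\lambda^\gamma\bone_{\TV(\lambda^\gamma)\le M}$. For $M$ large,
\begin{equation}\label{eq-approx}
\E\|\lambda-\tilde\lambda\|\le\gamma+\E\big[\|\lambda\|;\TV(\lambda^\gamma)>M\big]\le2\gamma\,.
\end{equation}
Replacing $\lambda$ by $\tilde\lambda$ changes $\Psi^N\tilde h$ by at most $N^{-1}\sum_i\|\lambda_i-\tilde\lambda_i\|$, and $\Psi h$ by at most $2\gamma$. Now apply (b) to $\tilde\lambda$.
\end{proof}

We apply the lemma with $h=H$ and $\tilde h=H^N$. Writing $J^N$ for $J^NH^N$, we have $\bar A^N(t)=J^N(t,\infty)$. The contributions of the individuals $i$ to $\bar R^N(t)$ and to $\bar\mfI^N(t,x)$ are respectively
\[
J^N(t,t)\quad\text{and}\quad J^N(t,\infty)-J^N(t-x,\infty)-J^N(t,t)+J^N(t-x,t)\,.
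\]
The same formulas hold for the deterministic model, with $JH$ in place of $J^N$. The contributions of the individuals $j$ are handled by Lemma \ref{lem-max}(b), applied to the points $(a_j,\eta^0_j)$. Thus, for every $\delta>0$, there is a variable $W$ with $\E[W^2]\le C/N$ such that
\begin{equation}\label{eq-transfer}
\sE_N\le C\delta+W\quad\text{on the event }\{\|f(H^N)-f(H)\|\le\delta\}\,.
\end{equation}
The sum $N^{-1}\sum_j\hat\lambda_j(a_j+t)$ is treated as in the proofs of (b) and (c), with the deterministic times $-a_j$ in place of the $\sigma_i$. So \eqref{eq-transfer} also holds for $\sE'_N$ under the variation condition of Theorem \ref{thm-rate}(i). Under Assumption \ref{AS-force} alone, it holds for $\sE_N'$ with the bounds of Lemma \ref{lem-transfer}(c).

\subsection{Completing the proof of Theorem \ref{thm-FLLN}}

Proposition \ref{prop-pressure} and the preceding estimates prove (i) and the sufficiency in (ii). They also give $\sE'_N\to0$ in these cases, under Assumption \ref{AS-force}. It remains to prove the necessity. Let $R_0>1$, and suppose that $\sE_N\to0$ in probability, hence in mean.

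By Jensen's inequality and Lemma \ref{lem-early},
\begin{equation}\label{eq-extinct}
\P(A^N(\infty)=0)=\E\big[e^{-(N-n)G^N(\infty)}\big]\ge e^{-Cn},\qquad\bar A_N(\infty)\ge cs\,.
\end{equation}
Therefore $n\to\infty$. Suppose that $\kappa_N\ge\kappa>0$ along a subsequence, to which we now restrict ourselves. Since $\kappa_N\le\ell(n)\log(1/\ep)$, we have $\ep\to0$.

{\bf Step 1: very infectious individuals do not appear.} Let $Y_i=\int_0^\infty e^{-\alpha u}\lambda_i(u)du$, and
\[
\zeta=\inf\{\tau_i:Y_i>ne^{\alpha\tau_i}\},\qquad\tilde A(t)=\E[\bar A^N(t\wedge\zeta)]\,.
\]
Consider the filtration generated by the infection history and, at time $0$, by all the infectivity functions. In it, $\zeta$ is a stopping time and $\bar A^N$ has compensator $\int_0^\cdot\bar S^N\oI^Ndu$. So $\tilde A$ is absolutely continuous, and $\tilde A'(v)\le\E[\oI^N(v);v<\zeta]$. On $\{v<\zeta\}$, every individual $i$ infected by time $v$ satisfies $\tau_i\le\zeta$ and $Y_i\le ne^{\alpha\tau_i}$. The pair $(\tau_i,\bone_{\tau_i\le\zeta})$ does not depend on $\lambda_i$. Hence, for a.e.\ $v$,
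\[
\tilde A'(v)\le g'(v)+\int_0^v\E\big[\lambda(v-r);Y\le ne^{\alpha r}\big]d\tilde A(r)\,.
\]
It follows that $\Gamma=g+\bl*\tilde A-\tilde A$ is nondecreasing, and that
\begin{equation}\label{eq-Gamma}
\Gamma(v)\ge\int_0^v\E\big[\Lambda(v-r);Y>ne^{\alpha r}\big]d\tilde A(r)\ge\int_0^v\E\big[\lambda(u);Y>ne^{\alpha v}\big]\tilde A(v-u)du\,.
\end{equation}
The difference $\Delta=B-\tilde A$ equals $\sR\Gamma$. So, by \eqref{eq-V},
\begin{equation}\label{eq-Delta}
c\int_0^te^{-\alpha v}d\Gamma(v)\le e^{-\alpha t}\Delta(t)\le C\int_0^te^{-\alpha v}d\Gamma(v)\,.
\end{equation}
In particular $\tilde A\le B\le Cm$. Using the same independence again,
\[
\P(\zeta<\infty)\le N\int_0^\infty\P(Y>ne^{\alpha r})d\tilde A(r)\le N\E\big[\tilde A\big(\alpha^{-1}\log(Y/n)\big);Y>n\big]\le C\ell(n)\to0\,.
\]

{\bf Step 2: their absence delays the epidemic.} Fix a small $\delta>0$, and define $t$ by $m(t)=\delta$, that is, $ne^{\alpha t}=\delta N$. By Lemma \ref{lem-early},
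\[
\tilde A(t)\ge\bar A_N(t)-\E[\sE_N]-\P(\zeta<\infty)\ge B(t)-C\delta^2-o(1)\,.
\]
So $\Delta(t)\le C\delta^2$ for large $N$. By \eqref{eq-Delta}, $\Delta(r)\le C\delta m(r)$ for all $r\le t$. If $\delta$ is small enough, \eqref{eq-V} then gives $\tilde A\ge cm$ on $[t_0,t]$. We insert this in \eqref{eq-Gamma}. For $v\in[t_0,t]$,
\[
\Gamma(v)\ge cm(v)\,\E\Big[\int_0^{v-t_0}e^{-\alpha u}\lambda(u)du;Y>ne^{\alpha v}\Big]
\ge cm(v)\Big(\ell(ne^{\alpha v})-e^{-\alpha(v-t_0)}\E[Z;Y>n]\Big).
\]
Now $\int_0^te^{-\alpha v}d\Gamma(v)\ge\alpha\int_{t_0}^te^{-\alpha v}\Gamma(v)dv$, and $\E[Z;Y>n]\to0$. Therefore \eqref{eq-Delta} yields
\[
C\delta^2\ge\Delta(t)\ge c\delta\Big(\int_{ne^{\alpha t_0}}^{\delta N}\ell(y)\frac{dy}y-o(1)\Big)\ge c\delta\big(\kappa_N-o(1)\big).
\]
In the last step we used that the two omitted pieces of the integral add up to at most $(\alpha t_0+\log(1/\delta))\ell(n)\to0$. Thus $\kappa\le C\delta$ for every small $\delta$, which is a contradiction. This completes the proof of Theorem \ref{thm-FLLN}. \hfill$\Box$

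\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{coro-KS}]
If $\E[Y\log^+Y]<\infty$ and $n\to\infty$, then $\kappa_N\le\E[Y\log^+(Y/n)]\to0$. Otherwise $\int_n^\infty\ell(y)dy/y=\infty$ for every $n$, so $\kappa_N\to\infty$ if $n$ tends to infinity slowly enough. The assumptions hold when the $\lambda^0_j$ are copies of $\lambda$, and Theorem \ref{thm-FLLN} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro-PP}]
By conditioning on the ages and passing to subsequences, we may assume that the ages are deterministic. Let $g_\nu$, $s_\nu$ and $H_\nu$ be the analogues of $g$, $s$ and $H$ for the limit system. Note that $\bar S$ is constant if and only if $g_\nu\equiv0$.

Suppose first that $R_0<\infty$. Then Assumption \ref{AS-mean} holds. The functions $y\mapsto\E[\Lambda(y+t)-\Lambda(y)]$ have variation at most $2R_0$ on $\R_+$, so $\|g-g_\nu\|\to0$. Lemma \ref{lem-GC} with $h=H^N$ gives
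\[ \|H^N-g_\nu-s_\nu\bl*f(H^N)\|\to0\quad\text{in probability}. \]
By the renewal inequality, $H^N\to H_\nu$ locally uniformly, in probability. If $g_\nu\not\equiv0$, the convex function $y-g_\nu(\infty)-s_\nu R_0f(y)$ is negative at $0$ and has a single positive zero. Hence $H^N(\infty)\to H_\nu(\infty)$, and the convergence is uniform by monotonicity.

If $R_0=\infty$, we set $\lambda$ to $0$ after age $T+\bar x$. This changes nothing on $[0,T]$, so the local convergence still holds. If $g_\nu\not\equiv0$, then $H_\nu(\infty)=\infty$, and monotonicity gives $\|f(H^N)-f(H_\nu)\|\to0$.

We now apply Lemma \ref{lem-transfer} to $H_\nu$ and $H^N$, both stopped at time $T$ for the local statements. It remains to check that the means of the initial terms converge uniformly in $t$ and $x$. They are integrals against $\nu_N$ of the functions
\[ y\mapsto\bone_{y\le x-t}F^c(y+t)/F^c(y)\quad\text{and}\quad y\mapsto\bl(y+t), \]
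where $x=\infty$ is allowed. The first is bounded by $1$, and has variation at most $C/\gamma$ on the interval $\{F^c\ge\gamma\}$. The complementary interval has $\nu$-measure tending to $0$ with $\gamma$, because the $\nu_N$, and hence $\nu$, do not charge $\{F^c=0\}$. The second is within $2\gamma$ of a function of variation at most $M$, by \eqref{eq-approx}. In both cases, we conclude from the uniform convergence of the distribution functions.
\end{proof}

\section{Proof of the rate of convergence}\label{sec-rate}

\subsection{The upper bound}
We prove Theorem \ref{thm-rate}(i). Let $h\in\sH$ be deterministic. Since $\Lambda_i(t-\sigma_i^h)\le Z_i\bone_{\sigma_i^h<t}$, Lemma \ref{lem-max}(a) gives, for any interval $\TT\subset\R_+$,
\begin{equation}\label{eq-L2}
\E\sup_\TT|\Phi^Nh-\Phi h|^2\le\frac CN\Big(\ep+\sup_\TT f(h)\Big).
\end{equation}
If $R_0\le1$, we use Proposition \ref{prop-barrier}(a) with $w=zN^{-1/2}$. By \eqref{eq-L2}, its hypothesis fails with probability at most $Cz^{-2}$. Since $w/\sqrt\ep=zn^{-1/2}$, we get
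\begin{equation}\label{eq-rateH}
\P\big(\|f(H^N)-f(H)\|>Czn^{-1/2}\big)\le Cz^{-2}.
\end{equation}
If $R_0>1$, we use Proposition \ref{prop-barrier}(b) with $\omega_k=zn^{-1/2}e^{-\alpha k/4}$, so that $zn^{-1/2}\le\Theta\le Czn^{-1/2}$. Suppose that $\Theta\le\Theta_0$. As $h^\pm\le CU$, the right side of \eqref{eq-L2} is at most $CU_k/N$ for $h=h^\pm$ and $\TT=\TT_k$. The probability that one of the hypotheses fails is therefore at most
\[
C\sum_k\frac1{NU_k\omega_k^2}=\frac C{z^2}\sum_ke^{-\alpha k/2}\le\frac C{z^2}\,.
\]
This gives \eqref{eq-rateH}. If $\Theta>\Theta_0$, then \eqref{eq-rateH} is trivial for $C$ large, because $\|f(H^N)-f(H)\|\le1$.

Finally, we apply \eqref{eq-transfer} with $\delta=Czn^{-1/2}$, and note that $\P(W>zn^{-1/2})\le Cz^{-2}$. This proves (i), for $\sE_N$ and for $\sE'_N$.

\subsection{The lower bound}
We prove (ii) by a change of measure. Let $z$ be a large constant, to be fixed below. If $n<4z^2$, the claim follows from \eqref{eq-extinct}. Otherwise, put $\theta=zn^{-1/2}\le1/2$. Let $\P^\theta$ be the law of the model in which every $\lambda^0_j$ is multiplied by $1-\theta$. This model satisfies the hypotheses of (i), with bounds independent of $\theta$, and its deterministic pressure is $H^\theta$. Since $s\ge1/2$ and $H\le C$, Lemma \ref{lem-early} provides a constant $c_1>0$ such that
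\[ \bar A_N(t_*)-sf(H^\theta(t_*))\ge2c_1\theta\,. \]
Let $\mathcal O=\{\bar A^N(t_*)\le\bar A_N(t_*)-c_1\theta\}$. By (i), $\P^\theta(\mathcal O)\ge1-C(c_1z)^{-2}$. We fix $z$ so that this is at least $1/2$.

Given the infectivity functions, the epidemic can also be built from independent Poisson processes of contacts, one for each ordered pair of individuals. Individual $j$ contacts individual $i$ at rate $\lambda^0_j(t)/N$ at time $t$. Individual $i'$ contacts $i$ at rate $\lambda_{i'}(u)/N$ at infection age $u$. Each susceptible is infected at the first contact it receives. Under $\P^\theta$, only the intensities of the first family change, by the factor $1-\theta$. The relative entropy of $\P^\theta$ with respect to $\P$ is thus
\[
\mathrm{Ent}=\big((1-\theta)\log(1-\theta)+\theta\big)\,s\sum_j\E[Z^0_j]\le Cn\theta^2=Cz^2.
\]
The entropy inequality $\P^\theta(\mathcal O)\log(1/\P(\mathcal O))\le\mathrm{Ent}+\log2$ gives $\P(\mathcal O)\ge c$. On $\mathcal O$ we have $\sE_N\ge c_1zn^{-1/2}$, which proves (ii).

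\subsection{Necessity of the second moment}
We prove (iii). Label the individuals $i$ by increasing thresholds. The $Z_i$ remain i.i.d., and with $A=A^N(\infty)$,
\[ NH^N(\infty)=\sum_jZ^0_j+\sum_{i\le A}Z_i\,. \]
Let $p=\lfloor N\bar A_N(\infty)\rfloor$. For large $N$, $p\ge cN$ by Assumption \ref{AS-init}. By hypothesis, $A-p=O_\P(\sqrt N)$. Lemma \ref{lem-max}, applied to the empirical distribution of the thresholds, gives $A/N=sf(H^N(\infty))+O_\P(N^{-1/2})$. Hence $H^N(\infty)-H(\infty)=O_\P(N^{-1/2})$. Since $R_0<\infty$, the sums of the $Z_i$ up to $A$ and up to $p$ differ by $O_\P(\sqrt N)$. Therefore
\[ N^{-1/2}\Big(\sum_jZ^0_j+\sum_{i\le p}Z_i-NH(\infty)\Big) \]
is tight. For some $u>0$, its characteristic function at $u$ has modulus at least $1/2$ for all large $N$. By independence, $|\E e^{\mathrm{i}uZ/\sqrt N}|^p\ge1/2$. If $Z'$ is an independent copy of $Z$, this gives
\[ N\,\E\big[1-\cos\big(u(Z-Z')/\sqrt N\big)\big]=O(1). \]
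By Fatou's lemma $\E[(Z-Z')^2]<\infty$, and so $\E[Z^2]<\infty$. This completes the proof of Theorem \ref{thm-rate}. \hfill$\Box$

\section{Proof of the FLLN after a time shift}\label{sec-shift}

We prove Theorem \ref{thm-shift}. Since $H^N=\Phi^NH^N$, Lemma \ref{lem-GC} gives, in probability,
\begin{equation}\label{eq-almost}
\|H^N-\bl*f(H^N)\|\le\sup_{h\in\sH}\|\Phi^Nh-\Phi h\|+g(\infty)+\ep R_0\longrightarrow0\,.
\end{equation}

On $\{T_N=\infty\}$, we have $H^N(\infty)\le y_0<y_\infty$. By \eqref{eq-almost}, $H^N(\infty)-R_0f(H^N(\infty))\to0$ in probability. Hence $\bone_{T_N=\infty}H^N(\infty)\to0$ in probability. The same is true of $\bone_{T_N=\infty}\bar A^N(\infty)$, by the law of large numbers for the thresholds.

On $\{T_N<\infty\}$, the function $\tilde h=H^N(T_N+\cdot)$ belongs to $\mathcal C$ and satisfies $\tilde h(0)=y_0$. The left side of \eqref{eq-almost} is invariant under translation. So Lemma \ref{lem-entire} shows that $\bone_{T_N<\infty}\|\tilde h-H_*\|\to0$ in probability. Since $\sigma_i^{\tilde h}=\tau_i-T_N$ and $s\to1$, Lemma \ref{lem-transfer} with $h=H_*$ gives the convergence of the contributions of the individuals $i$. The individuals $j$ contribute at most $\ep$ to the rescaled counts. They contribute at most $N^{-1}\sum_j\|\hat\lambda_j\|$ to $\oI^N$, and this has mean $O(\ep)$ under Assumption \ref{AS-force}. The first two assertions follow.

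Finally, let Assumption \ref{AS-init} hold and let $n\to\infty$. Choose $M$ with $\E[Z;Z\le M]>1$, and replace each $\lambda_i$ by $\lambda_i\bone_{Z_i\le M}$. By Lemma \ref{lem-comp}, this can only decrease the pressure. The new model is supercritical and its variable $Y$ is bounded, so it satisfies \eqref{eq-crit}. By Proposition \ref{prop-pressure} and Lemma \ref{lem-early}, $\P(H^N(\infty)\ge c)\to1$. Since $\bone_{T_N=\infty}H^N(\infty)\to0$ in probability, we get $\P(T_N<\infty)\to1$. \hfill$\Box$

\section{Appendix: Proof of Lemma \ref{lem-max}}

Let $(\epsilon_l)$ be independent random signs. By symmetrization \cite[Lemma 2.3.1]{VW}, it suffices to bound the second moment of the supremum of the signed, uncentered sums, conditionally on the $X_l$ or on the points.

For (a), let $v(t)=\sum_lX_l(t)^2$ and $v^*=\sup v=\sum_l\|X_l\|^2$. For $t'\le t$, positivity and monotonicity give
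\[ \sum_l\big(X_l(t)-X_l(t')\big)^2\le v(t)-v(t')\,. \]
So the process $\sum_l\epsilon_lX_l(t)$ has sub-Gaussian increments for the semimetric $|v(t)-v(t')|^{1/2}$. The index set is covered by at most $1+\delta^{-2}$ sets of diameter at most $\delta\sqrt{v^*}$. At any fixed time, the process has second moment at most $v^*$. Dudley's entropy bound \cite[Corollary 2.2.5]{VW} then shows that the conditional second moment of $\|\sum_l\epsilon_lX_l\|$ is at most $Cv^*$.

For (b), order the points so that $\xi_1\le\dots\le\xi_p$. The supremum of the signed sums is at most
\[ \max_{k\le p}\,\sup_t\Big|\sum_{l\le k}\epsilon_l\bone_{\xi'_l\le t}\Big|. \]
By L\'evy's inequality for sums of independent symmetric vectors, its second moment is at most twice that of the term $k=p$. The latter is at most $Cp$, by the proof of (a). \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BR} A.~D. Barbour and G.~Reinert. Approximating the epidemic curve. \emph{Electron. J. Probab.}, 18(54):1--30, 2013.

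\bibitem{Deny} J.~Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{S\'eminaire Brelot--Choquet--Deny, Th\'eorie du potentiel}, 4, expos\'e 5, 1959--1960.

\bibitem{Diek} O.~Diekmann. Limiting behaviour in an epidemic model. \emph{Nonlinear Anal.}, 1:459--470, 1977.

\bibitem{Doney} R.~A. Doney. A limit theorem for a class of supercritical branching processes. \emph{J. Appl. Probab.}, 9:707--724, 1972.

\bibitem{DFS} J.-J. Duchamps, F.~Foutel-Rodier, and E.~Schertzer. General epidemiological models: law of large numbers and contact tracing. \emph{Electron. J. Probab.}, 28, 2023. arXiv:2106.13135.

\bibitem{FPP1} R.~Forien, G.~Pang, and \'E.~Pardoux. Epidemic models with varying infectivity. \emph{SIAM J. Appl. Math.}, 81, 2021. arXiv:2006.15377.

\bibitem{FPP2} R.~Forien, G.~Pang, and \'E.~Pardoux. Multi-patch multi-group epidemic model with varying infectivity. \emph{Probab. Uncertain. Quant. Risk}, 7, 2022. arXiv:2111.06231.

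\bibitem{JLW} S.~Janson, M.~Luczak, and P.~Windridge. Law of large numbers for the SIR epidemic on a random graph with given degrees. \emph{Random Structures Algorithms}, 45, 2014.

\bibitem{KM27} W.~O. Kermack and A.~G. McKendrick. A contribution to the mathematical theory of epidemics. \emph{Proc. Roy. Soc. London Ser. A}, 115:700--721, 1927.

\bibitem{KS} H.~Kesten and B.~P. Stigum. A limit theorem for multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.}, 37:1211--1223, 1966.

\bibitem{PP} G.~Pang and \'E.~Pardoux. Functional law of large numbers and PDEs for epidemic models with infection-age dependent infectivity. \emph{Appl. Math. Optim.}, 87, 2023. arXiv:2106.03758.

\bibitem{PPspde} G.~Pang and \'E.~Pardoux. SPDE for stochastic SIR epidemic models with infection-age dependent infectivity. arXiv:2410.17200, 2024.

\bibitem{Reinert} G.~Reinert. The asymptotic evolution of the general stochastic epidemic. \emph{Ann. Appl. Probab.}, 5:1061--1086, 1995.

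\bibitem{Sellke} T.~Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.}, 20:390--394, 1983.

\bibitem{VW} A.~W. van der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem{WBS1} R.~R. Wilkinson, F.~G. Ball, and K.~J. Sharkey. The deterministic Kermack--McKendrick model bounds the general stochastic epidemic. \emph{J. Appl. Probab.}, 53, 2016. arXiv:1602.01730.

\bibitem{WBS2} R.~R. Wilkinson, F.~G. Ball, and K.~J. Sharkey. The relationships between message passing, pairwise, Kermack--McKendrick and stochastic SIR epidemic models. \emph{J. Math. Biol.}, 75, 2017. arXiv:1605.03555.

\end{thebibliography}

\end{document}
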